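\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Exceptional Covering Times of Brownian Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place infinitely many shrinking balls at random on the $d$-dimensional torus, and let their centers perform independent Brownian motions. We determine exactly when there is a time at which every point lies in infinitely many balls. Such times can exist even when covering fails almost surely at each fixed time. The criterion holds in all dimensions and needs no regularity of the radii. It solves, for Brownian dynamics, a problem left open by Jonasson and Steif. The same method gives a necessary and sufficient condition for dynamical percolation on a spherically symmetric tree to have an infinite cluster at all times, which closes the gap in a theorem of Peres, Schramm and Steif.
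\newline
MSC 2020 \emph{subject classifications.} Primary 60D05; Secondary 60G55, 60J65, 60K35.
\end{abstract}

\section{Introduction}

Let $\nu$ be a measure on $(0,1/8]$ that gives finite mass to $(s,1/8]$ for every $s>0$. Let $\{(X_i,R_i)\}$ be a Poisson point process on $\TT\times(0,1/8]$ with intensity $dx\otimes\nu(dr)$, where $\TT=\mathbb{R}^d/\mathbb{Z}^d$. Its points are called nodes. Node $i$ receives an independent standard Brownian motion $\xi_i$, and at time $t$ it carries the open ball $B(X_i+\xi_i(t),R_i)$. This system of balls is stationary in time. Its set of \emph{covering times} is
\[
\CC=\{t\geq 0\colon \text{every point of $\TT$ lies in infinitely many balls at time $t$}\}.
\]

Our aim is to decide when $\CC$ is empty. Write $\omega_d$ for the volume of the unit ball, and set
\[
H(s)=\omega_d\int r^{d-1}(r-s)_+\,\nu(dr),\qquad T(s)=\int_0^s x^{d-1}e^{H(x)}\,dx .
\]
The answer depends only on whether the quantity
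\begin{equation}\label{eq:J}
J=\int_0^{1/2}\frac{\sqrt{T(s)}}{s\sqrt{\log(1/s)}}\,ds
\end{equation}
is finite. The first half of the criterion is proved in Section~\ref{sec:absence}.

\begin{theorem}\label{thm:absence}
Let $d\geq1$. If $J<\infty$, then almost surely $\CC=\emptyset$.
\end{theorem}

The second half is proved in Section~\ref{sec:existence}.

\begin{theorem}\label{thm:existence}
Let $d\geq1$. If $J=\infty$, then almost surely $\CC$ is a dense $G_\delta$ subset of $[0,\infty)$.
\end{theorem}

In the classical covering problem of Dvoretzky the radii are deterministic. Given $1/8\geq r_1\geq r_2\geq\cdots>0$ with $r_n\to0$, let the $n$th ball have radius $r_n$ and volume $v_n$. Let the centers be independent Brownian motions with uniform starting points. In Section~\ref{sec:fixed} we transfer the criterion to this model.

\begin{theorem}\label{thm:fixed}
For deterministic radii, the conclusions of Theorems~\ref{thm:absence} and~\ref{thm:existence} hold with $J$ computed from $\nu=\sum_n\delta_{r_n}$.
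\end{theorem}

By theorems of Shepp~\cite{Shepp} for $d=1$ and Zhou~\cite{Zhou} for $d\geq2$, a fixed time belongs to $\CC$ with probability one if $T\equiv\infty$, and with probability zero otherwise. Exceptional covering times therefore exist precisely when $T$ is finite and $J$ is infinite. Jonasson and Steif~\cite{JS} introduced this model on the circle and asked about five types of exceptional times. The times studied here are their type~(IV), the only type for which they obtained no result. For the sequences on which they concentrate, the criterion becomes a series test. We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from $0$ and $\infty$.

\begin{corollary}\label{cor:series}
If $v_n\asymp 1/n$, then covering times exist almost surely if and only if
\[
\sum_{n\geq2}\frac{1}{n\sqrt{\log n}}\Big(\sum_{k\geq n}\frac{e^{v_1+\cdots+v_k}}{k^2}\Big)^{1/2}=\infty .
\]
\end{corollary}

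For example, let $v_n=\frac1n-\frac{a}{n\log n}$ for large $n$. The torus is covered at almost every time if $a\leq1$. It is covered on a dense set of times of measure zero if $1<a\leq2$, and it is never covered if $a>2$.

The method also applies to dynamical percolation. Consider a rooted tree in which every vertex of generation $n-1$ has $k_n\geq1$ children. Each edge between generations $n-1$ and $n$ is open with probability $p_n\in[\delta,1-\delta]$, for a fixed $\delta>0$, and is resampled at rate $1$, independently of the other edges. Put
\[
z_n=\prod_{i\leq n}k_ip_i,\qquad \tau_n=\sum_{j\geq n}\frac1{z_j}.
\]
Peres, Schramm and Steif~\cite{PSchS} showed that, when $z_n\asymp n(\log n)^\alpha$, there is an infinite cluster at all times if and only if $\alpha>2$. In Section~\ref{sec:trees} we decide the question for every sequence $(z_n)$.

\begin{theorem}\label{thm:trees}
If $\sum_{n\geq2}\sqrt{\tau_n}/(n\sqrt{\log n})<\infty$, then almost surely there is an infinite open cluster at all times. Otherwise, almost surely the times with no infinite open cluster are dense.
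\end{theorem}

For instance, when $z_n\asymp n(\log n)^2(\log\log n)^\beta$, the tree percolates at all times if and only if $\beta>2$.

Our starting point is the layer argument with which Peres, Sousi and Stauffer~\cite{PSS} bounded the isolation time of Poisson Brownian motions. Section~\ref{sec:questions} describes what we take from that paper and from other work, and lists some open problems.

\section{Absence of covering times}\label{sec:absence}

We first outline the argument. As in~\cite{PSS}, we split the Poisson process into independent layers and expose them one at a time. After each layer we trim the uncovered set to a prescribed volume, and an exponential inequality shows that the next layer removes little more than its share of that set. In~\cite{PSS} there are finitely many identical layers, and each may remove up to half of the prescribed volume. Here layer $m$ consists of the balls with $\log(1/r)$ of order $2^m$. It takes only $e^{O(2^m)}$ essentially different positions during $[0,1]$, and the relative variance of the volume it leaves is $O(T(e^{-2^m}))$. A union bound over time therefore costs a relative loss of order $(2^mT(e^{-2^m}))^{1/2}$.

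Since $T$ is nondecreasing, splitting~\eqref{eq:J} at the points $e^{-2^m}$ shows that
\begin{equation}\label{eq:Jsum}
J<\infty\quad\text{if and only if}\quad\sum_{m\geq0}\big(2^mT(e^{-2^m})\big)^{1/2}<\infty .
\end{equation}
Thus the losses are summable exactly when $J<\infty$.

We write $|A|$ for the Lebesgue measure of a set $A$. In this section, $C$ denotes constants that depend only on $d$ and $\nu$. Define
\[
\kappa(dr)=\omega_dr^d\nu(dr),\qquad V(s)=\kappa((s,1/8]),\qquad S(s)=\int_{r>s}\frac{\kappa(dr)}{r},
\]
so that
\begin{equation}\label{eq:H}
H(s)=\int\Big(1-\frac sr\Big)_+\kappa(dr)=V(s)-sS(s)=\int_s^\infty S(x)\,dx .
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:absence}}]
As $J<\infty$, the function $T$ is finite. Since $H$ is nonincreasing, $s^de^{H(s)}\leq d\,T(1/2)$ for $s\leq1/2$. Also $V(2s)\leq 2H(s)$. Hence
\begin{equation}\label{eq:apriori}
H(s)+V(s)\leq C\log(1/s)\ \text{ for } s\leq\tfrac12,\qquad \int r\,\kappa(dr)=\int_0^\infty V(s)\,ds<\infty .
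\end{equation}
By~\eqref{eq:H} and~\eqref{eq:apriori}, the integral of $sS(s)$ against $ds/s$ over $(e^{-2^{m+1}},e^{-2^m})$ is at most $C2^m$. This interval has $ds/s$-measure $2^m$, so it contains a point $s_m$ with
\begin{equation}\label{eq:cut}
s_mS(s_m)\leq C .
\end{equation}
\emph{Layer $m$} consists of the nodes with radius in $(s_{m+1},s_m]$. The layers are independent.

Let $\II_m$ be the family of closed dyadic subintervals of $[0,1]$ of length $h_m=2^{-2^{m+5}}$. Note that $h_m\leq s_{m+1}^5$. The probability that a given node moves more than $s_{m+1}^2$ from its starting position during a given $I\in\II_m$ is at most
\[
4d\exp\Big(-\frac{s_{m+1}^4}{2dh_m}\Big)\leq 4d\exp\Big(-\frac{e^{2^{m+1}}}{2d}\Big).
\]
By~\eqref{eq:apriori}, the expected number of pairs formed by a node of layer $m$ and an interval of $\II_m$ is at most $e^{C2^m}$. Let $\Omega_{m_0}$ be the event that no such move occurs in any layer $m\geq m_0$. Then $\PP(\Omega_{m_0})\to1$ as $m_0\to\infty$.

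The \emph{enlarged ball} of a node of radius $r$ has the same center and radius $r+r^2$. On $\Omega_{m_0}$, the ball of a node of layer $m\geq m_0$ stays, throughout $I\in\II_m$, inside its enlarged ball at the left endpoint of $I$. Fix $m_0\geq3$ and put
\[
a_m=\omega_d\int_{(s_{m+1},s_m]}(r+r^2)^d\,\nu(dr),\qquad \pi_m=\exp\Big(-\sum_{k=m_0}^{m-1}a_k\Big).
\]
The effect of one layer is controlled by the following estimate.

\begin{lemma}\label{lem:layer}
There is a constant $C_1$, not depending on $m_0$, with the following property. Let $m\geq m_0$, $\gamma>0$ and $t\geq0$, and let $A\subset\TT$ be a Borel set with $0<|A|\leq\pi_m$. Let $A'$ be the set of points of $A$ that lie in no enlarged ball of layer $m$ at time $t$. Then
\[
\PP\big(|A'|<e^{-a_m}(|A|-\gamma\pi_m)\big)\leq\exp\Big(-\frac{\gamma^2}{C_1T(s_m)}\Big).
\]
\end{lemma}

We assume the lemma for now and finish the proof. Set
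\[
\gamma_m=\big(C_12^{m+6}T(e^{-2^m})\big)^{1/2},\qquad b_m=1-\sum_{k=m_0}^{m-1}\gamma_k .
\]
By~\eqref{eq:Jsum}, if $m_0$ is large then $b_m\geq1/2$ for all $m\geq m_0$.

For $I\in\II_m$ we try to construct a set $A_I$ of volume $b_{m+1}\pi_{m+1}$ that depends only on layers $m_0,\ldots,m$. Start with $A_I=\TT$ for $I\in\II_{m_0-1}$. Given $I\in\II_m$, let $I'\in\II_{m-1}$ contain $I$. Remove from $A_{I'}$ the enlarged balls of layer $m$ at the left endpoint of $I$. If the remaining volume is at least $b_{m+1}\pi_{m+1}$, let $A_I$ be a subset of exactly that volume, obtained by truncating the first coordinate. Otherwise the construction fails.

Layer $m$ is independent of $A_{I'}$. So Lemma~\ref{lem:layer} bounds the probability of failure at $I$ by $\exp(-2^{m+6})$. Since $\II_m$ has at most $\exp(2^{m+5})$ elements, the construction fails somewhere with probability at most $\sum_{m\geq m_0}\exp(-2^{m+5})$.

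Suppose that it never fails and that $\Omega_{m_0}$ holds. For $t\in[0,1]$, the points not covered at time $t$ by layers $m_0,\ldots,m$ form a compact set. This set contains $A_I$ whenever $t\in I\in\II_m$, so it is nonempty, and it decreases with $m$. Hence some point lies in no ball of radius at most $s_{m_0}$ at time $t$. There are only finitely many other balls, so $t\notin\CC$. Letting $m_0\to\infty$ gives $\CC\cap[0,1]=\emptyset$ almost surely, and stationarity completes the proof.
\end{proof}

The proof of Lemma~\ref{lem:layer} rests on a continuum version of Janson's inequality~\cite{Janson}, which we derive by his method. We use Harris's inequality: two bounded increasing functions of a Poisson process are nonnegatively correlated~\cite[Theorem~20.4]{LP}.

\begin{lemma}\label{lem:janson}
Consider a Poisson process of balls in $\TT$ with intensity $dx\otimes\mu(dr)$, where $\mu$ is a finite measure on $(0,R]$. Let $U$ be the uncovered set, let $p=\PP(0\in U)$, and put
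\[
K(y)=\int|B(0,r)\cap B(y,r)|\,\mu(dr),\qquad \Delta=\int_{|y|\leq2R}e^{K(y)}\,dy .
\]
If $|A|>0$ and $Z=|A\cap U|/p$, then $\PP(Z\leq|A|-\lambda)\leq\exp(-\lambda^2/(2|A|\Delta))$ for all $\lambda>0$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\psi(\theta)=\EE e^{-\theta Z}$ for $\theta\geq0$. Then
\[
-\psi'(\theta)=\int_A\EE[e^{-\theta Z}\mid x\in U]\,dx .
\]
Write $Z=Y_x+Z_x$, where $Y_x$ is the contribution of the points within distance $2R$ of $x$. Conditioning on $x\in U$ deletes the balls containing $x$ and leaves a Poisson process. It does not change the law of $Z_x$. Both $Y_x$ and $Z_x$ decrease when balls are added, so Harris's inequality gives
\[
\EE[e^{-\theta Z}\mid x\in U]\geq\EE[e^{-\theta Y_x}\mid x\in U]\;\EE e^{-\theta Z_x}\geq\EE[e^{-\theta Y_x}\mid x\in U]\,\psi(\theta).
\]
Since $\PP(y\in U\mid x\in U)=pe^{K(y-x)}$, we have $\EE[Y_x\mid x\in U]\leq\Delta$. Using $e^{-a}\geq1-a$, we obtain $-\psi'/\psi\geq|A|(1-\theta\Delta)$. Therefore $\log\psi(\theta)\leq-\theta|A|+\theta^2|A|\Delta/2$. Markov's inequality with $\theta=\lambda/(|A|\Delta)$ finishes the proof.
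\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:layer}}]
Apply Lemma~\ref{lem:janson} to the enlarged balls of layer $m$, with $R=2s_m$, $p=e^{-a_m}$ and $\lambda=\gamma\pi_m$. This bounds the probability by $\exp(-\gamma^2\pi_m/(2\Delta))$. It remains to show that $\Delta/\pi_m\leq CT(s_m)$.

Every chord of a ball of radius $r$ has length at most $2r$. Hence
\begin{equation}\label{eq:overlap}
|B(0,r)\cap B(y,r)|\leq\omega_dr^d\Big(1-\frac{|y|}{2r}\Big)_+ .
\end{equation}
We have $r+r^2\leq2r$ and $(r+r^2)^d\leq r^d(1+2^dr)$. So for $x=|y|/4\leq s_m$, the second part of~\eqref{eq:apriori} gives
\[
K(y)\leq\int_{r\leq s_m}\Big(1-\frac xr\Big)_+\kappa(dr)+C,\qquad \log\frac1{\pi_m}\leq V(s_m)+C .
\]
The integral here equals $H(x)-V(s_m)+xS(s_m)$, and $xS(s_m)\leq C$ by~\eqref{eq:cut}. Thus $e^{K(y)}/\pi_m\leq Ce^{H(|y|/4)}$. Integrating over $|y|\leq4s_m$ gives the required bound.
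\end{proof}

\section{Existence of covering times}\label{sec:existence}

To prove Theorem~\ref{thm:existence} we again expose the balls in order of decreasing radius. This time we change the measure, raising the intensity of the balls that meet the set still uncovered. Each layer has a budget for the cost of this change. When $J=\infty$, the budgets suffice to cover the torus. They are also small enough that a second moment argument finds, under the original measure, a time at which covering occurs. In this section, $C$ and $c$ denote positive constants that depend only on $d$.

Assume that $J=\infty$. Then $\kappa$ has infinite mass, since otherwise $H$ would be bounded. For $u>0$ put
\[
r(u)=\inf\{s>0\colon V(s)\leq u\},\qquad v(u)=\omega_dr(u)^d .
\]
The function $r$ is positive and nonincreasing, and it maps Lebesgue measure to $\kappa$. We may therefore give node $i$ a \emph{level} $u_i$, so that $R_i=r(u_i)$ and $\{(u_i,X_i)\}$ is a Poisson process with intensity $du\,dx/v(u)$. Define
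\[
\sigma(u)=\int_0^u\frac{du'}{r(u')},\quad \rho(u)=\min\Big(\frac{r(u)}{2d},\frac1{\sigma(u)}\Big),\quad w(u)=e^u\rho(u)^d,\quad W_m=\int_{2^m}^{2^{m+1}}w(u)\,du .
\]
From now on, layer $m$ consists of the levels in $[2^m,2^{m+1})$.

\begin{lemma}\label{lem:diverge}
We have $\sum_{m\geq0}\sqrt{2^mW_m}=\infty$.
\end{lemma}

\begin{proof}[{\bf Proof}]
With $a=V(x)$, we have $H(x)=a-x\sigma(a)$, and $r(u)>x$ exactly when $u<a$. Writing $e^a=1+\int_0^ae^u\,du$, we get
\[
e^{H(x)}\leq1+\int_0^\infty e^{u-x\sigma(u)}\one(r(u)>x)\,du .
\]
Multiplying by $x^{d-1}$ and integrating over $(0,s)$ gives
\[
T(s)\leq s^d+C\int_0^\infty e^u\min(s,\rho(u))^d\,du .
\]
Take $s=e^{-2^m}$ with $m\geq1$, and split the integral at $u=2^{m-1}$. This yields
\[
T(e^{-2^m})\leq C\Big(e^{-2^{m-1}}+\sum_{k\geq m-1}W_k\Big).
\]
Exchanging the order of summation shows that
\begin{equation}\label{eq:hardy}
\sum_{m\geq1}2^{m/2}\Big(\sum_{k\geq m-1}W_k\Big)^{1/2}\leq\sum_{m\geq1}2^{m/2}\sum_{k\geq m-1}\sqrt{W_k}\leq C\sum_{k\geq0}\sqrt{2^kW_k}.
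\end{equation}
The lemma now follows from~\eqref{eq:Jsum}.
\end{proof}

We use the following standard change of measure~\cite[Chapter~VIII]{Bremaud}. Take a Poisson process of marked points with levels in a bounded interval and finite intensity measure $\Lambda$, and filter it by level. If $f\geq0$ is bounded and predictable, then
\[
\LL(f)=\prod_{\text{points }e}(1+f(e))\,\exp\Big(-\int f\,d\Lambda\Big)
\]
has mean one. Under the measure with density $\LL(f)$, the process has compensator $(1+f)\Lambda$.

Fix $u_0>0$ and consider the configuration at time $0$. For $u\geq u_0$, let $U_u$ be the set of points not covered by the balls with level in $(u_0,u)$. Let
\[
D_u=\{x\colon B(x,r(u))\cap U_u\neq\emptyset\}.
\]
Both sets decrease with $u$. A \emph{strategy} is a bounded predictable process $\eps_u\geq0$ that vanishes outside a bounded subinterval of $[u_0,\infty)$. Given a strategy, we put
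\[
f(u,x)=\eps_u\one(x\in D_u),\qquad L=\LL(f),\qquad d\QQ=L\,d\PP,\qquad G_u=\int_0^u\eps_{u'}\,du' .
\]

\begin{lemma}\label{lem:first}
There is $M=M(d,u_0)$ such that, for every strategy and every $u\geq u_0$,
\[
\EE_\QQ\big[e^{G_u/2}\one(U_u\neq\emptyset)\big]\leq\frac M{w(u)},\qquad \EE_\QQ\big[e^{G_u/2}|D_u|\big]\leq\frac{Mv(u)}{w(u)} .
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Write $\rho=\rho(u)$. Cover $\TT$ by at most $C\rho^{-d}$ balls of radius $\rho$, and let $B$ be one of them. Suppose that $B$ meets $U_{u'}$, where $u_0<u'<u$. A node of level $u'$ within distance $r(u')-\rho$ of the center of $B$ then lies in $D_{u'}$, and its ball contains $B$. Under $\QQ$, such nodes appear at rate
\[
(1+\eps_{u'})\Big(1-\frac\rho{r(u')}\Big)^d\geq 1-\frac{d\rho}{r(u')}+\frac{\eps_{u'}}2=:\lambda_{u'},
\]
where we used $d\rho/r(u')\leq1/2$. It follows that $\one(B\cap U_{u'}\neq\emptyset)\exp(\int_{u_0}^{u'}\lambda)$ is a $\QQ$-supermartingale for $u'\in[u_0,u]$. As $\rho\,\sigma(u)\leq1$, this gives
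\[
\EE_\QQ\big[e^{G_u/2}\one(B\cap U_u\neq\emptyset)\big]\leq e^{d+u_0-u}.
\]
Let $N$ be the number of balls of the cover that meet $U_u$. Then $\EE_\QQ[e^{G_u/2}N]\leq Ce^{u_0}/w(u)$. Both claims follow, because $\one(U_u\neq\emptyset)\leq N$ and $|D_u|\leq2^dv(u)N$.
\end{proof}

Define the \emph{cost} of layer $m$ by
\[
\Gamma_m=\int_{2^m}^{2^{m+1}}\eps_u^2\,\frac{|D_u|}{v(u)}\,du .
\]
Let $\eta=1/(8d)$. We call a strategy \emph{cheap} if it vanishes for $u<1$ and, for every $m\geq0$ and every configuration,
\begin{enumerate}
\item[(i)] $\Gamma_m\leq\eta2^m$;
\item[(ii)] $\eps$ vanishes on layer $m$ unless $2^m\geq u_0$ and $|D_{2^m}|\leq e^{-2^{m-1}}$.
\end{enumerate}

\begin{lemma}\label{lem:strategy}
For every $u_0$, there are a level $u_1$ and a cheap strategy such that $\QQ(U_{u_1}=\emptyset)\geq1/4$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We first choose the parameters. Since $r(u)\sigma(u)\leq u$, we have $v(u)/w(u)\leq C(1+u)^de^{-u}$. By Lemma~\ref{lem:first} and Markov's inequality, there is $m_0\geq0$ with $2^{m_0}\geq u_0$ such that, for every strategy,
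\begin{equation}\label{eq:Dsmall}
\QQ\big(|D_{2^m}|>e^{-2^{m-1}}\big)\leq\tfrac14\quad\text{for all }m\geq m_0 .
\end{equation}
Define $\theta>0$ by $M\theta^2=\eta/4$, and put
\[
\beta_m=\theta\sqrt{2^m/W_m},\qquad \delta_m=\beta_mW_m/4=\theta\sqrt{2^mW_m}/4 .
\]
By Lemma~\ref{lem:diverge}, there is $m_1$ with $\sum_{m=m_0}^{m_1}\delta_m\geq4$. Let $u_1=2^{m_1+1}$, and choose $y_*\in(0,1)$ with $My_*^2/w(u_1)\leq1/12$.

Write $y_u=e^{-G_u/4}$. We set $\eps=0$ outside layers $m_0,\ldots,m_1$, and also on any layer $m$ with $|D_{2^m}|>e^{-2^{m-1}}$. On each remaining layer $m$ we set
\[
\eps_u=\beta_mw(u)/y_u
\]
until either $y_u=y_*$ or the cost accumulated in the layer reaches $\eta2^m$. After that, $\eps=0$ for the rest of the layer. While $\eps_u>0$, the process $y$ has the deterministic derivative $-\beta_mw(u)/4$. So these rules define a bounded predictable process, and it is a cheap strategy.

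Since $\eps_u^2\leq\beta_m^2w(u)^2e^{G_u/2}$, Lemma~\ref{lem:first} gives
\[
\EE_\QQ\Gamma_m\leq M\beta_m^2W_m=\eta2^m/4 .
\]
Call layer $m$ \emph{good} if $\Gamma_m<\eta2^m$ and $|D_{2^m}|\leq e^{-2^{m-1}}$. By Markov's inequality and~\eqref{eq:Dsmall}, each of the layers $m_0,\ldots,m_1$ is good with $\QQ$-probability at least $1/2$. The fraction of $\sum_{m=m_0}^{m_1}\delta_m$ carried by good layers lies in $[0,1]$ and has mean at least $1/2$. It is therefore at least $1/4$ with $\QQ$-probability at least $1/3$.

During a good layer $m$, the process $y$ either reaches $y_*$ or decreases by $\delta_m$. It starts at $1$ and stays positive, so its total decrease is less than $1$. Hence $\QQ(y_{u_1}=y_*)\geq1/3$. On the other hand, Lemma~\ref{lem:first} gives
\[
\QQ(y_{u_1}=y_*,\ U_{u_1}\neq\emptyset)\leq My_*^2/w(u_1)\leq\tfrac1{12}.
\]
Subtracting proves the lemma.
\end{proof}

We write $L(t)$, $\eps_u(t)$, $D_u(t)$ and $U_u(t)$ for the same functions evaluated on the configuration at time $t$.

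\begin{lemma}\label{lem:pair}
For every cheap strategy and every $t\in(0,1]$, we have $\EE[L(0)L(t)]\leq Ct^{-1/2}$. The constant does not depend on $u_0$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Include the Brownian path of each node in its mark. The function
\[
f^t(u,x,\xi)=\eps_u(t)\one\big(x+\xi(t)\in D_u(t)\big)
\]
is predictable, and $L(t)=\LL(f^t)$. Directly from the definition of $\LL$,
\[
L(0)L(t)=\LL(f^0+f^t+f^0f^t)\,\exp\Big(\int f^0f^t\,d\Lambda\Big).
\]
The first factor has mean one. It suffices to bound the second factor deterministically.

Let $P_t$ be the heat semigroup on $\TT$, and let $q_t\leq Ct^{-d/2}$ be the maximum of its kernel. Then
\[
\int f^0f^t\,d\Lambda=\int\eps_u(0)\eps_u(t)\,\langle\one_{D_u(0)},P_t\one_{D_u(t)}\rangle\,\frac{du}{v(u)} .
\]
For any two sets $D$ and $D'$, with $g=\sqrt{|D||D'|}$, we have $\langle\one_D,P_t\one_{D'}\rangle\leq g\min(1,q_tg)$. By~(ii), $g\leq e^{-2^{m-1}}$ wherever the integrand is nonzero in layer $m$. The Cauchy--Schwarz inequality and~(i) now give
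\[
\int f^0f^t\,d\Lambda\leq\eta\sum_{m\geq0}2^m\min\big(1,q_te^{-2^{m-1}}\big).
\]
The terms with $2^{m-2}\leq\log q_t$ sum to at most $8\log q_t$. Each other term is at most $2^me^{-2^{m-2}}$. Hence the second factor is at most $Cq_t^{8\eta}=Cq_t^{1/d}\leq Ct^{-1/2}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:existence}}]
Let $O_k$ be the set of times at which the balls of level greater than $k$ cover $\TT$. It is open, because the torus is compact, the balls are open and the paths are continuous. The sets $O_k$ decrease, and $\CC=\bigcap_kO_k$.

Fix an open interval $I$ with $|I|\leq1$. Take the strategy of Lemma~\ref{lem:strategy} with $u_0=k$, and let
\[
Y=\int_IL(t)\,\one(U_{u_1}(t)=\emptyset)\,dt .
\]
Then $\EE Y\geq|I|/4$. By stationarity and Lemma~\ref{lem:pair}, $\EE Y^2\leq C|I|^{3/2}$. Consequently,
\[
\PP(O_k\cap I\neq\emptyset)\geq\PP(Y>0)\geq\frac{(\EE Y)^2}{\EE Y^2}\geq c|I|^{1/2}
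\]
for every $k$. The event that $O_k$ meets $I$ for all $k$ thus has positive probability. It is a tail event of the independent layers, so its probability is one. Taking all $I$ with rational endpoints shows that almost surely every $O_k$ is dense. Baire's theorem completes the proof.
\end{proof}

\section{Deterministic radii}\label{sec:fixed}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:fixed}}]
Consider the two Poisson models with
\[
\nu^\pm=\sum_n(1\pm n^{-1/3})\delta_{r_n},
\]
and mark the associated objects with the corresponding sign. The number $N_n^\pm$ of nodes that come from the first $n$ terms is Poisson with mean $n\pm(\frac32+o(1))n^{2/3}$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely $N_n^-\leq n\leq N_n^+$ for all large $n$.

List the nodes of each model in order of decreasing radius, and give the $k$th node the trajectory of the $k$th center of the model with deterministic radii. For large $k$, the $k$th radius is at most $r_k$ in the first model and at least $r_k$ in the second. Since finitely many balls do not affect covering times,
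\[
\CC^-\subset\CC\subset\CC^+ .
\]
Also, $\CC$ is a $G_\delta$ set, as in the previous proof.

If $\sum_nv_nn^{-1/3}<\infty$, then $H^\pm-H$ is bounded. So $J^-$, $J$ and $J^+$ are all finite or all infinite, and the result follows from Theorems~\ref{thm:absence} and~\ref{thm:existence}.

Otherwise $v_n\geq n^{-3/4}$ for infinitely many $n$. For those $n$,
\[
H^-(r_n/2)\geq\frac14\sum_{k=8}^nv_k\geq\frac{n-7}{4}\,n^{-3/4},
\]
so $r_n^d\exp(H^-(r_n/2))$ is unbounded. Then $T^-\equiv\infty$ and $J\geq J^-=\infty$. Theorem~\ref{thm:existence} applied to $\nu^-$ finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:series}}]
Let $(k+1)^{-1/d}\leq s\leq k^{-1/d}$ with $k$ large. The number of radii exceeding $s$ is of order $k$. Hence $V(s)=v_1+\cdots+v_k+O(1)$ and $sS(s)=O(1)$. By~\eqref{eq:H},
\[
T(n^{-1/d})\asymp\sum_{k\geq n}k^{-2}e^{v_1+\cdots+v_k}.
\]
It remains to split~\eqref{eq:J} at the points $n^{-1/d}$.
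\end{proof}

\section{Dynamical percolation on trees}\label{sec:trees}

The proof of Theorem~\ref{thm:trees} follows the same plan, with generations in place of levels. Put $n_m=\lceil e^{2^m}\rceil$. The series in the theorem converges if and only if $\sum_m\sqrt{2^m\tau_{n_m}}$ does. An edge belongs to generation $n$ if it joins generations $n-1$ and $n$. All paths below are directed away from the root, and the constants $C$ depend only on $\delta$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:trees}, convergent case}]
Let $h_m$ and $\II_m$ be as in Section~\ref{sec:absence}. For $n_m<n\leq n_{m+1}$, an edge of generation $n$ is open throughout a given $I\in\II_m$ with probability $\hat p_n\geq p_ne^{-h_m}$. Let $\hat p_n=p_n$ for $n\leq n_0$, and put $\hat z_n=\prod_{i\leq n}k_i\hat p_i$. Since $\sum_mn_{m+1}h_m<\infty$, we have $\hat z_n\leq z_n\leq C\hat z_n$. In particular $\hat z_n\to\infty$.

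Fix $I\in\II_m$ and a vertex of generation $n_m$. Count its descendants in generation $n_{m+1}$ that are joined to it throughout $I$, and let $X$ be this number divided by its mean $\hat z_{n_{m+1}}/\hat z_{n_m}$. Sorting pairs of descendants by the generation of their last common ancestor gives
\[
\EE X^2\leq\sum_{j=n_m}^{n_{m+1}}\frac{\hat z_{n_m}}{\hat z_j}\leq C\hat z_{n_m}\tau_{n_m}.
\]
Since $X\geq0$, we have $\EE e^{-\theta X}\leq\exp(-\theta+\theta^2\EE X^2/2)$ for $\theta\geq0$. So for $N\leq2\hat z_{n_m}$ independent copies of $X$,
\begin{equation}\label{eq:treetail}
\PP\big(X_1+\cdots+X_N<N-\gamma\hat z_{n_m}\big)\leq\exp\Big(-\frac{\gamma^2}{C_2\tau_{n_m}}\Big),
\end{equation}
where $C_2$ is a constant.

Set $\gamma_m=(C_22^{m+6}\tau_{n_m})^{1/2}$ and $b_m=1-\sum_{k=m_0}^{m-1}\gamma_k$. Take $m_0$ so large that $b_m\geq1/2$ and $\hat z_{n_m}\geq1$ for all $m\geq m_0$. Generation $n_{m_0}$ has at least $\hat z_{n_{m_0}}$ vertices, and we start from $\lceil\hat z_{n_{m_0}}\rceil$ of them.

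For $I\in\II_m$, we try to select $\lceil b_{m+1}\hat z_{n_{m+1}}\rceil$ vertices of generation $n_{m+1}$ that are joined throughout $I$ to the vertices selected for the parent interval. By~\eqref{eq:treetail}, this fails with conditional probability at most $\exp(-2^{m+6})$. So with probability at least $1-\sum_{m\geq m_0}\exp(-2^{m+5})$ it never fails. In that case, at every $t\in[0,1]$ there are arbitrarily long open paths starting in generation $n_{m_0}$. By K\"onig's lemma there is an infinite one. Now let $m_0\to\infty$ and use stationarity.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:trees}, divergent case}]
Let layer $m$ consist of the generations $n\in[n_m,n_{m+1})$ with $z_n\leq n^2$, and let $W_m$ be the sum of $1/z_n$ over this layer. Then $\tau_{n_m}\leq2/n_m+\sum_{k\geq m}W_k$. By~\eqref{eq:hardy}, $\sum_m\sqrt{2^mW_m}=\infty$. We ignore empty layers.

Fix a generation $\ell$. For $n>\ell$, call an edge of generation $n$ \emph{active} if its endpoint in generation $n-1$ is joined to generation $\ell$ by an open path, possibly of length zero. Let $Z_n$ be the number of active edges of generation $n$. Then $\EE Z_n\leq Mz_n$, where $M=\delta^{-\ell-1}$. Put
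\[
\eta=\delta/8,\qquad \theta=\sqrt{\eta/(8M)},\qquad \beta_m=\theta\sqrt{2^m/W_m}.
\]
Choose $m_0$ with $n_{m_0}\geq\max(M,2\ell+2)$, and then $m_1$ with $\sum_{m=m_0}^{m_1}\beta_mW_m\geq4$.

We define a measure $\QQ$ one generation at a time, together with a nonincreasing sequence that starts from $y_\ell=1$. Suppose that $n$ lies in layer $m\in[m_0,m_1]$, that $y_{n-1}>0$, and that no proposal has been rejected in this layer. We then propose
\[
y_n=(y_{n-1}-\beta_m/z_n)_+,\qquad q_n=(y_n/y_{n-1})^2,
\]
at cost $c_n=(1-q_n)^2Z_n$. The proposal is accepted if the total cost accepted in the layer stays at most $\eta2^m$. If there is no proposal, or if it is rejected, we set $y_n=y_{n-1}$, $q_n=1$ and $c_n=0$. Under $\QQ$, the active edges of generation $n$ are open independently with probability $q_np_n$. The other edges keep their law.

By induction on $n$,
\[
\EE_\QQ\big[Z_ny_{n-1}^{-2};\,y_{n-1}>0\big]\leq Mz_n .
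\]
A proposal has $1-q_n\leq2\beta_m/(z_ny_{n-1})$. So the costs proposed in layer $m$ have expected sum at most $4M\beta_m^2W_m=\eta2^m/2$. With $\QQ$-probability at least $1/2$, therefore, nothing is rejected in this layer. In that case $y$ either reaches $0$ or decreases by $\beta_mW_m$. As in Lemma~\ref{lem:strategy}, it follows that $y$ reaches $0$ with $\QQ$-probability at least $1/3$. When it does, all active edges of that generation are closed. Thus, with $\QQ$-probability at least $1/3$, no open path joins generation $\ell$ to generation $n_{m_1+1}$.

The density $L=d\QQ/d\PP$ is the product, over all $n$ and all active edges $e$ of generation $n$, of
\[
1-(1-q_n)\frac{\omega_e-p_n}{1-p_n},
\]
where $\omega_e\in\{0,1\}$ is the state of $e$. Let $t\in(0,1]$, and let $N_n$ be the number of edges of generation $n$ that are active at both times $0$ and $t$. Given the earlier generations, the product of the two factors of such an edge has mean $1+\chi_n$, where
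\[
\chi_n=e^{-t}\,(1-q_n(0))(1-q_n(t))\,\frac{p_n}{1-p_n}.
\]
Hence $L'=L(0)L(t)\prod_n(1+\chi_n)^{-N_n}$ is the density of a probability measure $\QQ'$, and
\[
\EE[L(0)L(t)]\leq\EE_{\QQ'}\exp\Big(\sum_n\chi_nN_n\Big).
\]
We have $\chi_nN_n\leq\delta^{-1}\sqrt{c_n(0)c_n(t)}$, so layer $m$ contributes at most $2^m/8$ to the exponent. If $n$ is the last generation with $\chi_nN_n>0$, the exponential is therefore at most $n^{1/4}$.

Under $\QQ'$, an edge of generation $n$ that is active at both times is open at both times with conditional probability at most
\[
p_n\big(p_n+(1-p_n)e^{-t}\big)\leq p_n(1-\delta t/2).
\]
So for $n$ in one of the layers $m_0,\ldots,m_1$,
\[
\QQ'(N_n>0)\leq Mz_n(1-\delta t/2)^{n-\ell-1}\leq n^3e^{-\delta tn/4}.
\]
Since $tn>\sqrt n$ when $n>t^{-2}$, we conclude that
\[
\EE[L(0)L(t)]\leq t^{-1/2}+\sum_{n>t^{-2}}n^4e^{-\delta\sqrt n/4}\leq Ct^{-1/2},
\]
with $C$ independent of $\ell$.

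Let $O_\ell$ be the set of times that have a neighborhood on which, for some $n$, no open path joins generations $\ell$ and $n$. These sets are open and decrease with $\ell$. Let $I$ be an open interval with $|I|\leq1$. The second moment argument in the proof of Theorem~\ref{thm:existence} applies, with probability bounded below uniformly in $\ell$. It gives a subset of $I$ of positive measure on which generations $\ell$ and $n_{m_1+1}$ are not joined. The finitely many edges involved switch only finitely often in $I$, so $O_\ell$ meets $I$ on this event. By the zero--one law and Baire's theorem, $\bigcap_\ell O_\ell$ is almost surely dense. At its times there is no infinite open cluster.
\end{proof}

\section{Concluding remarks and questions}\label{sec:questions}

The covering problem at a fixed time goes back to Dvoretzky~\cite{Dv}. Shepp~\cite{Shepp} proved that the circle is covered if and only if $\sum_nn^{-2}e^{v_1+\cdots+v_n}=\infty$. Kahane~\cite{Kahane} treated compact subsets of the circle, and homothetic simplices in higher dimensions. Recently Anttila and Myllyoja~\cite{AM} allowed arbitrary laws for the centers on the line. Zhou~\cite{Zhou} showed that balls cover $\TT$, $d\geq2$, if and only if
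\[
\int_{\TT}\exp\Big(\sum_n|B(0,r_n)\cap B(y,r_n)|\Big)\,dy=\infty .
\]
Each overlap lies between $v_n(1-d|y|/r_n)_+$ and the bound~\eqref{eq:overlap}, so this is the condition $T\equiv\infty$. Our proofs do not use these results.

For moving arcs, Jonasson and Steif~\cite{JS} mainly studied the opposite phenomenon: times at which covering fails although it holds typically. We know of no earlier result on their type~(IV). They also considered a second dynamics, which we have not treated. In it, an arc of length $\ell$ jumps to a fresh uniform position at rate $\ell^{-\alpha}$.

{\bf Question.} Does the criterion $J=\infty$ govern covering times in that model for every $\alpha>0$? For $\alpha=0$ and $v_n\asymp1/n$, is the correct test obtained from Corollary~\ref{cor:series} by replacing $n\sqrt{\log n}$ with $n\log n\sqrt{\log\log n}$?

The scheme of Section~\ref{sec:absence} comes from the proof of Theorem~1.1 in~\cite{PSS}: independent Poisson layers, a residual set trimmed to prescribed measure, and an exponential bound for each layer given the earlier ones. To reach a sharp criterion, we chose the layers by scale and kept the total loss within a constant factor of the mean. Section~\ref{sec:existence} shows that these losses are unavoidable.

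The closest earlier result is the theorem of Peres, Schramm and Steif~\cite{PSchS} on trees, where the threshold exponent $2$ first appeared. They proved percolation at all times when $z_n/(n(\log n)^\alpha)\to\infty$ for some $\alpha>2$. They found exceptional times when $z_n\asymp n(\log n)^\alpha$ with $1<\alpha\leq2$. Their proof of the first statement also iterates a lower tail bound over blocks of generations, and our convergent case refines that argument. At a fixed time, the tree percolates if and only if $\tau_1<\infty$, by a theorem of Lyons~\cite{Lyons}.

Second moment and Baire category arguments for exceptional times go back to H\"aggstr\"om, Peres and Steif~\cite{HPS}. Likelihood ratios integrated over time were used by Hammond, Pete and Schramm~\cite{HaPeSc}. The change of measure itself is a standard tool. What we add is the adaptive strategy with a budget in each layer, which yields the exact criterion.

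Finally, the series in Corollary~\ref{cor:series} and Theorem~\ref{thm:trees} have the form $\sum_n(\sum_{k\geq n}a_k^2)^{1/2}/(n\sqrt{\log n})$. This is the Salem--Zygmund condition~\cite{SZ} for the continuity of a random Fourier series with coefficients $a_k$. The condition at a fixed time is $\sum_ka_k^2<\infty$. The analogy suggests a role for chaining when there is no symmetry.

{\bf Question.} On an arbitrary tree, can percolation at all times be characterized by a chaining functional, in the way that percolation at a fixed time is characterized by capacity?

\end{document}
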